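\documentclass[aps,pra,notitlepage,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Non-Hermitian Many-Body Localization in Every Dimension\\ from One-Way Hopping}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether non-Hermitian many-body localization survives the thermodynamic limit is debated even for chains. Above one dimension, avalanches seeded by rare regions are expected to destroy even its Hermitian counterpart. In this work, we prove that it survives in every dimension when the hopping is fully non-reciprocal. We consider the interacting Hatano-Nelson model with one-way hopping and independent random fields. Above a disorder threshold that does not depend on the volume, the filling or the interaction strength, we construct a complete set of exponentially localized integrals of motion, with no assumption on level statistics. We then show that every initial configuration is remembered forever, and that all right eigenstates and all evolved product states obey an area law. On a torus of side $L$, all many-body eigenvalues lie exponentially close to the real axis with probability tending to one, so the steady-state current vanishes. Finally, we show that at weak disorder and interaction a suitable boundary twist produces an extensive current. The proof rests on an iteration that reveals the binary digits of the random fields one scale at a time.
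\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this work is to establish a stable non-Hermitian many-body localized (MBL) phase. In their Perspective, Roccati and Balducci single out its existence in the thermodynamic limit as an open problem~\cite{Roccati2026}. They also recall how an engineered reservoir can make the hopping perfectly unidirectional. We show that at this point localization does survive, and that it does so in two and higher dimensions as well.

We first place the question in context. Section~\ref{sec:results} introduces the model and states the results. Section~\ref{sec:diag} diagonalizes the Hamiltonian, and Sec.~\ref{sec:rare} controls the rare regions. Section~\ref{sec:cons} draws the physical consequences and completes the proofs.

\subsection{Spectral Indicators vs.\ Transport}

Hamazaki, Kawabata and Ueda found numerically that strong disorder makes the spectrum of the interacting Hatano-Nelson chain~\cite{Hatano1996} real, and localizes its eigenstates~\cite{Hamazaki2019}. De Tomasi and Khaymovich argued for stable localization under random monitoring in the no-click limit~\cite{DeTomasi2024}. On the other hand, Brighi et al.\ observed that a weakly non-reciprocal chain carries a steady-state current well beyond the apparent spectral transition~\cite{Brighi2025}. They stressed that a single complex eigenvalue can dominate the dynamics, and that the limits of long time and large size may not commute. A convincing result must therefore control \emph{all} eigenstates and \emph{both} orders of limits.

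\subsection{The Avalanche Obstruction}

For Hermitian systems, the rigorous theory of full-spectrum MBL concerns chains. Imbrie's construction~\cite{Imbrie2016} assumes limited level attraction, as do the recent proofs by De Roeck, Hannani and Huveneers~\cite{DeRoeck2026} and by Borgnia et al.~\cite{Borgnia2026}. The latter authors remove the assumption for chains with heavy-tailed weak links. In dimension $d\ge2$ localization is not expected at all, because a rare thermal region should grow without bound by absorbing its surroundings~\cite{DeRoeck2017}. We know of no earlier proof of non-Hermitian MBL in $d\geq 2$.

\subsection{Why One-Way Hopping Is Different}

One-way hopping was studied for a single particle by Feinberg and Zee~\cite{Feinberg1999} and by Longhi~\cite{Longhi2021}. Zheng et al.\ solved the corresponding clean Bose-Hubbard chain~\cite{Zheng2024}. No sequence of hops can undo another, so with open boundaries the Hamiltonian is triangular. Perturbation theory then contains only forward paths, a simplification that is familiar as an approximation in the Hermitian theory~\cite{Ros2015,Pietracaprina2016}.

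Triangularity fixes the open-boundary eigenvalues, but it does not localize the eigenstates. Two difficulties remain. Long processes contain many correlated small denominators, and many particles can pass through the same resonant spot. We overcome the first by deciding resonances from rounded fields, so that the remaining digits supply fresh randomness at each step. We overcome the second by following the particles, each of which crosses a given spot at most once.

Several of our tools are borrowed. The successive removal of local terms follows Refs.~\cite{Imbrie2016,DeRoeck2024}, and fractional powers of amplitudes go back to Aizenman and Molchanov~\cite{Aizenman1993}. Fresh randomness at each scale appears, in a different setting, in Ref.~\cite{Chulaevsky2012}. Section~\ref{sec:rare} adapts the counting of greedy lattice animals~\cite{Cox1993}, and the passage to the torus uses the imaginary gauge transformation of Ref.~\cite{Hatano1996}.

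\section{The One-Way Model and Its Phases}
\label{sec:results}

In this section, we define the model and state what we prove about it. Throughout, $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line.

\subsection{The No-Click Hamiltonian}

Let $\Lambda=\{1,\dots,L\}^d$, with $d\ge1$ and $L\ge3$. We call it the \emph{box} for open boundaries and the \emph{torus} for periodic ones, and write $|x-y|$ for the graph distance. For hard-core bosons with $n_x=b_x^\dagger b_x$, consider
\begin{gather}
H=V+JT,\qquad T=\sum_x\sum_{\mu=1}^d b^\dagger_{x+e_\mu}b_x,\nonumber\\
V=\sum_x h_xn_x+\sum_{\langle xy\rangle}U_{xy}n_xn_y .
\label{eq:H}
\end{gather}
The fields $h_x$ are independent and uniform on $[-W,W]$. The interactions $U_{xy}$ are arbitrary fixed real numbers. We allow $J$ to be complex, since on the torus its phase is a boundary twist. Occupation configurations are denoted by $|\sigma\rangle$.

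For $J>0$, this model arises from reservoir engineering~\cite{Metelmann2015}. Take the Hermitian Hamiltonian $V+J(T+T^\dagger)/2$ and the jump operators $\sqrt J\,(b_x-ib_{x+e_\mu})$. On the torus, the no-click generator is then $H-idJ\sum_xn_x$, and the last term is a constant at fixed particle number.

Expectation values always refer to the normalized state. As in Ref.~\cite{Brighi2025}, the total current is $\mathcal I=(H-H^\dagger)/2i$. For $\psi_t=e^{-iHt}\psi_0$ it satisfies
\begin{equation}
\int_0^t\langle\mathcal I\rangle_{\psi_s}\,ds=\ln\frac{\|\psi_t\|}{\|\psi_0\|}.
\label{eq:current}
\end{equation}
Its long-time average therefore equals ${\rm Im}\,E$ for some eigenvalue $E$ of $H$.

\subsection{Localization in the Box}

Our main result holds on the whole Fock space, and hence at every filling.

\begin{theorem}\label{thm:box}
For every $d$ and $0<\varepsilon<1$ there is $W_*=W_*(d,\varepsilon)$ such that the following holds in every box, for all $U_{xy}$, whenever $W\ge W_*|J|$. There are random variables $\Xi_x\ge0$ with
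\begin{equation}
\PP(\Xi_x>u)\le\varepsilon\, e^{-cu^c}\qquad(u\ge0),
\label{eq:tail}
\end{equation}
and almost surely $H=SVS^{-1}$, with these properties.

\emph{(i) Integrals of motion.} The commuting conserved operators $\tau_x=Sn_xS^{-1}$ can be written as $n_x+\sum_{r\ge1}O_r$, where $O_r$ acts within distance $r$ of $x$ and
\begin{equation}
\sum_r e^{2r}\|O_r\|\le\varepsilon\, e^{4\Xi_x}.
\label{eq:liom}
\end{equation}
The same is true of $e^{-iHt}n_xe^{iHt}$ for every real $t$.

\emph{(ii) Memory.} Let $\psi$ be either the right eigenstate $S|\sigma\rangle$ or the evolved state $e^{-iHt}|\sigma\rangle$. Then
\begin{equation}
\EE\sup_{\sigma,t}\big|\langle n_x\rangle_\psi-\sigma_x\big|\le2\varepsilon .
\end{equation}

\emph{(iii) Area law.} Let $|\partial A|$ be the number of bonds joining $A\subset\Lambda$ to its complement. The entanglement entropy of $A$ obeys
\begin{equation}
\EE\sup_\psi\mathcal S_A(\psi)\le C|\partial A| ,
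\end{equation}
where $\psi$ runs over all right eigenstates and all product states evolved for any time.

\emph{(iv) No transport.} The integrated current obeys
\begin{equation}
\EE\sup_{\psi_0,t}\Big|\int_0^t\langle\mathcal I\rangle_{\psi_s}\,ds\Big|\le CL^d .
\end{equation}
\end{theorem}

Part (ii) excludes a many-body skin effect. Part (iv) says that the time-averaged current per site is $O(1/t)$ uniformly in $L$, so it vanishes when $L\to\infty$ is taken first. Note also that $H$ equals $V$ with each $n_x$ replaced by $\tau_x$. The integrals of motion have no long-range interactions, which explains why the logarithmic entanglement growth of Hermitian MBL is absent.

\subsection{Transport on the Torus}

The opposite order of limits is governed by the spectrum on the torus, where $H$ is no longer triangular.

\begin{theorem}\label{thm:torus}
Let $W\ge W_*(d,\tfrac12)|J|$, with arbitrary $U_{xy}$. With probability at least $1-Ce^{-cL^c}$, every eigenvalue of $H$ on the torus lies within $|J|e^{-L/2}$ of an eigenvalue of $V$, for all phases of $J$ at once. On this event, the long-time averaged current of every initial state is at most $|J|e^{-L/2}$ in absolute value.
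\end{theorem}

Strong disorder is essential, as the next statement shows.

\begin{theorem}\label{thm:weak}
Consider $N$ particles on the torus, with $1\le N\le L^d/4$, and suppose that $W+d\max|U_{xy}|\le d|J|/10$. For every realization of the fields, there is a phase of $J$ for which $H$ has an eigenvalue with ${\rm Im}\,E\ge d|J|N/25$.
\end{theorem}

At fixed density $0<N/L^d\le 1/4$ and $\max|U_{xy}|<|J|/10$, the steady-state current per site, maximized over the twist, is thus positive at weak disorder and zero at strong disorder as $L\to\infty$.

\section{Diagonalization Scale by Scale}
\label{sec:diag}

We now construct $S$, in units where $2W=1$. On the torus, the hops from $x_\mu=L$ to $x_\mu=1$ are called \emph{seam} hops, and $H^\circ$ denotes $H$ without them. All interactions are kept. In the box, $H^\circ=H$. We will repeatedly use
\begin{equation}
\sum_ye^{-\lambda|x-y|}\le(3/\lambda)^d\qquad(0<\lambda\le1).
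\label{eq:sum}
\end{equation}

\subsection{Letters and Words}

A \emph{letter} is an operator $a=b^\dagger_{x+e_\mu}b_x\Pi$, where $\Pi$ projects on one occupation pattern of the other neighbors of the two sites. Its \emph{position} is $x_a=x$, and it acts within distance $2$ of $x$. Each hop is a sum of at most $4^{2d-1}$ letters. Moreover, $[V,a]=\omega_aa$ with $\omega_a=h_{x+e_\mu}-h_x+u_a$, where $u_a$ is real and not random. We also admit $n_x$ as a letter, with position $x$ and zero frequency.

A \emph{word} $w$ is a sequence of $\ell(w)$ letters, and stands for their product. Words with vanishing product are always dropped. Every word is a tensor product of single-site operators of norm at most one, and $[V,w]=\omega_ww$ with $\omega_w=\sum_{a\in w}\omega_a$.

A nonempty word is \emph{regular} if all its letters are hops of $H^\circ$. It raises the dipole moment
\begin{equation}
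D=\sum_x(x_1+\dots+x_d)\,n_x
\end{equation}
by $\ell(w)$. Hence there are finitely many regular words. Each changes the occupations by fixed amounts $\Delta_x\in\{0,\pm1\}$, \emph{not all zero}, so that
\begin{equation}
w^2=0,\qquad\omega_w=\sum_x\Delta_xh_x+u_w ,
\label{eq:word}
\end{equation}
with $u_w$ not random. These two properties fail in general if backward hops are allowed.

A set of sites is \emph{connected} if it can be traversed by steps of length at most $4$. A word is connected if its set of positions is. Two words \emph{touch} if they have letters at distance at most $4$. Words that do not touch commute.

A \emph{term} $g=zw$ is a multiple of a word, together with a \emph{majorant} $m\ge|z|^{1/2}$. Majorants multiply when terms are multiplied, and add when coefficients are added. For any weight $\kappa:\Lambda\to\mathbb R$, the $\kappa$-\emph{size} of the term is
\begin{equation}
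|g|_\kappa=m\exp\sum_{a\in w}\kappa(x_a),
\end{equation}
which is multiplicative. A term is \emph{rooted} if its word is connected and one of its positions is marked as the root. For a family $P$ of rooted terms, we set
\begin{equation}
\|P\|_\kappa=\max_x\sum_{g\in P\text{ rooted at }x}|g|_\kappa .
\end{equation}

\subsection{Conjugation}

Let $F=(f_1,\dots,f_M)$ be a sequence of rooted regular terms, and let $G=(1+f_1)\cdots(1+f_M)$. By Eq.~\eqref{eq:word}, $(1+f_i)^{-1}=1-f_i$. For a rooted term $g$, we expand $G^{-1}gG$ one factor at a time. A term $g'$ that does not touch $f_i$ is left alone. A term that does is replaced by
\begin{equation}
g'+g'f_i-f_ig'-f_ig'f_i .
\label{eq:rule}
\end{equation}
All the resulting words are connected, and they inherit the root of $g$.

\begin{lemma}\label{lem:conj}
Let $0<\beta\le1$, and suppose that $\theta:=2\cdot24^d\beta^{-d-1}\|F\|_\kappa\le1/2$. Then the expansion of $G^{-1}gG$ has total $(\kappa-\beta)$-size at most $|g|_\kappa$. The terms other than $g$ have total $(\kappa-\beta)$-size at most $\theta|g|_\kappa$.
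\end{lemma}

\begin{proof}
Put $s_i=|f_i|_{\kappa-\beta/2}$, and write $i\sim x$ if $f_i$ has a letter within distance $4$ of $x$. In that case its root $y$ obeys $|x-y|\le4\ell(f_i)$, so
\[
2\sum_{i\sim x}s_i\le2\|F\|_\kappa\sum_ye^{-\beta|x-y|/8}\le\theta\beta .
\]
Define the weights
\[
\nu_i(x)=\kappa(x)-\beta+2\sum_{k>i,\;k\sim x}s_k\;\le\;\kappa(x)-\beta/2 .
\]
If $g'$ touches $f_i$, the four terms in Eq.~\eqref{eq:rule} have total $\nu_i$-size at most
\[
|g'|_{\nu_i}(1+s_i)^2\le|g'|_{\nu_i}e^{2s_i}\le|g'|_{\nu_{i-1}} .
\]
Otherwise $|g'|_{\nu_i}=|g'|_{\nu_{i-1}}$. Since $\nu_M=\kappa-\beta$, the final total is at most $|g|_{\nu_0}\le|g|_{\kappa-\beta}\,e^{\theta\beta\ell(g)}$. This gives the first claim. The second follows from $e^{\theta\beta\ell}-1\le\theta e^{\beta\ell}$.
\end{proof}

\subsection{Revealing the Disorder Digit by Digit}

The iteration removes non-resonant terms and postpones resonant ones. Where the postponed terms happen to be too large, we simply lower the weight of the site. The accumulated penalty $\xi_x$ is dealt with in Sec.~\ref{sec:rare}.

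\begin{proposition}\label{prop:kam}
Let $j_0$ be large, depending only on $d$, and let $|J|$ be small, depending only on $d$ and $j_0$. There are events $\mathcal B_{x,j}$, $j\ge j_0$, with $\PP(\mathcal B_{x,j})\le2^{-j/3}$. Each depends only on the fields within distance $Cj^5$ of $x$, and not on the phase of $J$. Set
\begin{equation}
\xi_x=\sum_{j\ge j_0}2j\,\mathbf 1[\mathcal B_{x,j}],\qquad\eta=\sum_{j\ge j_0}2^{-j^2/4}.
\end{equation}
Then almost surely $S^{-1}H^\circ S=V$, where $S=\prod_i(1+f_i)$ for a finite sequence $F$ of rooted regular terms with $\|F\|_{9-\xi}\le\eta$.
\end{proposition}

\begin{proof}
We use the scales
\[
\delta_j=2^{-j^2},\qquad p_j=2^{-3j^2/4},\qquad\beta_j=j^{-2}.
\]
Round each field down to a multiple of $\delta_j$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by the rounded fields, and $\omega_w^{(j)}$ the frequency computed from them. Then $|\omega_w-\omega_w^{(j)}|\le\ell(w)\delta_j$. Given $\mathcal F_{j-1}$, the fields are independent and uniform on intervals of length $\delta_{j-1}$.

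At step $j$, a regular word is \emph{long} if $\ell(w)>j^4$. Otherwise it is \emph{resonant} if $|\omega^{(j)}_w|\le(j^4+1)\delta_j$, and \emph{removable} if not. Removable words have $|\omega_w|\ge\delta_j$, and resonant ones have $|\omega_w|\le3j^4\delta_j$. Some field enters Eq.~\eqref{eq:word} with coefficient $\pm1$, so
\begin{equation}
\PP(w\text{ is resonant at step }j\,|\,\mathcal F_{j-1})\le6j^4\,2^{1-2j}.
\label{eq:fresh}
\end{equation}

\emph{Induction hypothesis.} Before step $j$, the Hamiltonian has been conjugated to $V+P_j$, where $P_j$ is a sum of rooted regular terms. Their majorants and a weight $\kappa_j$ are $\mathcal F_{j-1}$-measurable, and
\begin{equation}
\|P_j\|_{\kappa_j}\le p_j .
\label{eq:hyp}
\end{equation}
The coefficients themselves may depend on the exact fields. We start from the letters of $H^\circ$, with majorants $|J|^{1/2}$ and $\kappa_{j_0}=10$. Then Eq.~\eqref{eq:hyp} holds if $d\,4^{2d-1}e^{10}|J|^{1/2}\le p_{j_0}$.

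\emph{The step.} Collect the terms with the same word and root. List the removable ones $g_1,g_2,\dots$ according to an order on rooted words that is fixed in advance. If $g_i$ has frequency $\omega_i$ and majorant $m_i$, put $f_i=-g_i/\omega_i$, with majorant $m_i\delta_j^{-1/2}$. This sequence $F_j$ satisfies
\begin{equation}
\|F_j\|_{\kappa_j}\le p_j\delta_j^{-1/2}=2^{-j^2/4}.
\label{eq:Fj}
\end{equation}
Since $f_i^2=0$, we have the exact identity
\[
(1-f_i)V(1+f_i)=V+(1-f_i)[V,f_i]=V-g_i .
\]
Conjugating by $S_j=\prod_i(1+f_i)$ thus gives $V+P_{j+1}$, with
\[
P_{j+1}=P_j^{\rm long}+P_j^{\rm res}+R_j .
\]
The first two summands are the long and resonant parts of $P_j$. The remainder $R_j$ contains the new terms produced by conjugating $P_j$ with $S_j$, and each $-g_i$ with the factors after the $i$th. All majorants in $P_{j+1}$ are $\mathcal F_j$-measurable.

Let $Z_{x,j}$ be the total $\kappa_j$-size of the terms of $P_j^{\rm res}$ rooted at $x$. We define
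\begin{gather*}
\mathcal B_{x,j}=\{Z_{x,j}>p_{j+1}/3\},\\
\kappa_{j+1}(x)=\kappa_j(x)-\beta_j-2j\,\mathbf 1[\mathcal B_{x,j}] .
\end{gather*}
This weight is also $\mathcal F_j$-measurable.

\emph{Closing the induction.} Note that $p_{j+1}/p_j=2^{-(6j+3)/4}$. For large $j$, each of the three parts has $\kappa_{j+1}$-norm at most $p_{j+1}/3$. The long part is bounded by $e^{-\beta_jj^4}p_j=e^{-j^2}p_j$. The remainder is bounded by $Cj^{2d+2}2^{-j^2/4}p_j$, by Lemma~\ref{lem:conj} and Eq.~\eqref{eq:Fj}. The resonant terms rooted at $x$ obey the bound by definition if $\mathcal B_{x,j}$ fails. If it occurs, they have total size at most $e^{-2j}p_j$, because each has a letter at $x$. This proves Eq.~\eqref{eq:hyp} for $j+1$.

\emph{Probability and range.} The $\kappa_j$-sizes in $P_j$ are $\mathcal F_{j-1}$-measurable. Hence Eq.~\eqref{eq:fresh} gives $\EE Z_{x,j}\le6j^42^{1-2j}p_j$, however the words overlap. By Markov's inequality,
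\[
\PP(\mathcal B_{x,j})\le18j^4\,2^{7/4-j/2}\le2^{-j/3}
\]
for large $j$.

By Eq.~\eqref{eq:rule} and induction, the majorant of a rooted word depends on the fields only through the status of its subwords at earlier steps. Thus $Z_{x,j}$ is determined by the fields and by $\kappa_j$ within distance $4j^4+2$ of $x$. Summing these distances over the steps gives the range $Cj^5$. Only $|J|$ enters the majorants.

\emph{Termination.} Almost surely, none of the finitely many regular words has zero frequency. For large $j$ they are then all removable, and each step increases the minimal length of the words in $P_j$. So $P_j$ is eventually empty. We take $S=S_{j_0}S_{j_0+1}\cdots$. Since $\kappa_j\ge9-\xi$ for all $j$, summing Eq.~\eqref{eq:Fj} gives $\|F\|_{9-\xi}\le\eta$.
\end{proof}

\section{Rare Regions}
\label{sec:rare}

The penalty $\xi_x$ is charged every time a word visits $x$, and a word may do so many times. In this section, we show that the total cost is nevertheless linear in the length of the word, up to a local random constant. For any field $\zeta$ we write $\zeta(X)=\sum_{x\in X}\zeta_x$.

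\subsection{Sparse Fields}

Call a random field $\zeta\ge0$ $\varepsilon$-\emph{sparse} if
\[
\zeta_x\le\sum_{r\ge1}r\,\mathbf 1[\mathcal A_{x,r}],\qquad\PP(\mathcal A_{x,r})\le\varepsilon e^{-cr^c},
\]
where $\mathcal A_{x,r}$ depends only on the fields $h_y$ within an integer distance $\rho_r\le Cr^C$ of $x$. If $\zeta_x>u$, one of these events occurs with $r>\sqrt u$. Hence $\PP(\zeta_x>u)\le C\varepsilon e^{-cu^c}$. By Proposition~\ref{prop:kam}, $\xi$ is $2^{-j_0/6}$-sparse.

We measure the worst excess of $\zeta$ around $x$ by
\begin{equation}
(\Phi\zeta)_x=\max_{X\ni x\text{ connected}}\big[\zeta(X)-|X|\big]_+ .
\end{equation}

\begin{lemma}\label{lem:sparse}
If $\zeta$ is $\varepsilon$-sparse and $\varepsilon$ is small enough, then $\Phi\zeta$ is $C\varepsilon$-sparse, with new constants.
\end{lemma}

\begin{proof}
Suppose that $(\Phi\zeta)_x>0$, with the maximum attained at $X$. Put $n=\lceil\zeta(X)\rceil-1$. Then $|X|\le n<\zeta(X)$ and $(\Phi\zeta)_x\le n$. Since $\sum_r1/(2r^2)<1$, there is an $r$ for which $\mathcal A_{y,r}$ occurs at more than $n/(2r^3)$ sites $y\in X$. Among them we can greedily select
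\[
k=\lceil n/q_r\rceil,\qquad q_r=2r^3(4\rho_r+1)^d,
\]
sites at mutual distances greater than $2\rho_r$. Walking around a spanning tree of $X$ orders them so that
\[
|x-y_1|+|y_1-y_2|+\dots+|y_{k-1}-y_k|\le8n .
\]

Let $\mathcal E_{n,r}$ be the event that some separated sequence obeys this inequality and that all the $\mathcal A_{y_i,r}$ occur. It depends on the fields within distance $8n+\rho_r$ of $x$. By Eq.~\eqref{eq:sum} with $\lambda=k/n$, the number of sequences is at most $e^{8k}(3n/k)^{dk}$. For each sequence, the $k$ events are independent. As $n/k\le q_r$ and $q_r$ is polynomially bounded,
\[
\PP(\mathcal E_{n,r})\le\big[e^8(3q_r)^d\varepsilon e^{-cr^c}\big]^k\le C\varepsilon\,e^{-ckr^c/2},
\]
provided that $C\varepsilon\le1$. Moreover, $k\ge\max(1,n/q_r)$ implies $kr^c\ge c'\max(n,r)^{c'}$ for some $c'>0$. The events $\mathcal A'_{x,s}=\bigcup_{\max(n,r)=s}\mathcal E_{n,r}$ therefore show that $\Phi\zeta$ is $C\varepsilon$-sparse.
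\end{proof}

We now define
\begin{equation}
\Xi=\Phi(\Phi\xi).
\end{equation}
Applying Lemma~\ref{lem:sparse} twice gives Eq.~\eqref{eq:tail} for large $j_0$. In particular, $\EE\,\Xi_x\le C$.

\subsection{Following the Particles}

The next lemma converts sizes into actual operator bounds.

\begin{lemma}\label{lem:convert}
Let $Y\subset\Lambda$ and $k\in\mathbb R$. Consider a family of terms $g=zw$, not necessarily connected. Suppose that each word has at most one letter that is a seam hop or a density, and that each connected component of its set of positions meets $Y$. Then
\begin{equation}
\sum_g|z|\,e^{2(k-3)\ell(w)}\le e^{4\Xi(Y)}\Big(\sum_g|g|_{k-\xi}\Big)^2 .
\label{eq:convert}
\end{equation}
\end{lemma}

\begin{proof}
Take a configuration that $w$ does not annihilate, and group the hops of $w$ by the particle that they move. Away from the seam, the positions in each group form a self-avoiding nearest-neighbor path. It starts at the initial site of the particle, so different paths have different starting points. A seam hop splits one path into two, and a density letter counts as a path by itself. In all cases, no site starts more than two paths.

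A path $\pi$ starting at $y$ has $\xi(\pi)\le|\pi|+(\Phi\xi)_y$. If $X_w$ is the set of positions of $w$, it follows that
\[
\sum_{a\in w}\xi_{x_a}\le\ell(w)+2(\Phi\xi)(X_w)\le3\ell(w)+2\Xi(Y).
\]
In the last step we applied the definition of $\Xi$ to each component of $X_w$, at a site of $Y$ that it contains. Thus $|z|^{1/2}e^{(k-3)\ell(w)}\le e^{2\Xi(Y)}|g|_{k-\xi}$. Squaring and summing gives the claim.
\end{proof}

\section{From the Similarity Transformation to Physics}
\label{sec:cons}

We are now ready to prove the theorems. We fix $j_0$ so large that $\eta$ is as small as needed below, which determines $W_*$.

Call $G=\prod_i(1+f_i)$ \emph{admissible} if its factors are rooted regular terms with $\|F\|_{9-\xi}\le2\eta$. Inverses and subproducts of admissible operators are admissible, and so is $S$. In the box,
\begin{equation}
e^{-iHt}=G_t\,e^{-iVt},\qquad G_t=S\,\big(e^{-iVt}S^{-1}e^{iVt}\big).
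\label{eq:Gt}
\end{equation}
Conjugation by $e^{-iVt}$ only multiplies each word by a phase. Hence $G_t$ is admissible for every real $t$, and all the bounds below are uniform in time.

\subsection{Integrals of Motion, Memory and Current}

Let $G$ be admissible. Lemma~\ref{lem:conj}, with $\beta=1$, expands $Gn_xG^{-1}-n_x$ in terms rooted at $x$ of total $(8-\xi)$-size at most $C\eta$. Lemma~\ref{lem:convert}, with $Y=\{x\}$, then gives
\[
\sum|z|\,e^{10\ell(w)}\le C\eta^2e^{4\Xi_x}.
\]
Each of these words acts within distance $4\ell(w)$ of $x$. Taking $G=S$ and $G=G_t$ proves Theorem~\ref{thm:box}(i).

The states in part (ii) are of the form $\psi=G|\sigma\rangle$, up to a phase. They are eigenvectors of $Gn_xG^{-1}$ with eigenvalue $\sigma_x$, so
\[
\big|\langle n_x\rangle_\psi-\sigma_x\big|=\frac{\|(n_x-\sigma_x)\psi\|^2}{\|\psi\|^2}\le\|Gn_xG^{-1}-n_x\|^2 .
\]
This is at most $\varepsilon^2$ if $\Xi_x=0$. The left side never exceeds one, and $\PP(\Xi_x>0)\le\varepsilon$. This proves (ii).

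Next, multiply out the product $G$. The resulting terms have total $(9-\xi)$-size at most $e^{2\eta L^d}$. Lemma~\ref{lem:convert}, with $Y=\Lambda$, gives
\[
\ln\|G^{\pm1}\|\le4\Xi(\Lambda)+4\eta L^d .
\]
Together with Eqs.~\eqref{eq:current} and~\eqref{eq:Gt}, this proves (iv).

\subsection{The Area Law}

The eigenvalues of $V$ are almost surely distinct, so every right eigenstate is a multiple of some $S|\sigma\rangle$. Each state in part (iii) can thus be written as $\psi=G\phi_0$, where $G$ is admissible and $\phi_0$ is a product state evolved by $e^{-iVt}$. Each cut bond at most doubles the Schmidt rank, so $\phi_0$ has rank at most $2^{|\partial A|}$.

Let $Y$ be the set of sites within distance $4$ of both $A$ and its complement. Then $|Y|\le C|\partial A|$. Call a factor $f_i$ \emph{crossing} if it has a letter in $Y$. Any other factor acts on one side of the cut only. Moving those other factors to the right gives
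\[
G=KG_0,\qquad K=\prod_{i\text{ crossing}}(1+\tilde f_i).
\]
Here $G_0$ is a tensor product across the cut, and $\tilde f_i$ is $f_i$ conjugated by the non-crossing factors that precede it. In particular, $\tilde f_i^{\,2}=0$.

A factor with a letter at $y$ has its root within distance $4\ell(f_i)$ of $y$. By Eq.~\eqref{eq:sum}, the crossing factors therefore have total $(8-\xi)$-size at most $C\eta|Y|$. By Lemma~\ref{lem:conj}, the same bound holds for the total $(7-\xi)$-size of the $\tilde f_i$. When $K$ or $K^{-1}$ is multiplied out, every component of every word meets $Y$. Lemma~\ref{lem:convert} then bounds the sum of the absolute coefficients of each by
\[
\mathcal N=\exp\big[4\Xi(Y)+C\eta|Y|\big].
\]

Let $\|\cdot\|_1$ be the sum of the Schmidt coefficients. It is a norm, and no word increases it, since words are tensor products of contractions. The state $\phi=G_0\phi_0=K^{-1}\psi$ has the same Schmidt rank as $\phi_0$. Therefore
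\[
\|\psi\|_1\le\mathcal N\,2^{|\partial A|/2}\|\phi\|\le\mathcal N^2\,2^{|\partial A|/2}\|\psi\| .
\]
The von Neumann entropy is at most the R\'enyi entropy of order $1/2$, which is $2\ln(\|\psi\|_1/\|\psi\|)$. We obtain
\begin{equation}
\mathcal S_A(\psi)\le C|\partial A|+16\,\Xi(Y).
\end{equation}
Taking the expectation completes the proof of Theorem~\ref{thm:box}.

\subsection{Closing the Seam}

On the torus, Proposition~\ref{prop:kam} gives
\[
S^{-1}HS=V+J\sum_aS^{-1}aS ,
\]
where the sum runs over at most $CL^{d-1}$ seam letters. By Lemmas~\ref{lem:conj} and~\ref{lem:convert}, each $S^{-1}aS$ has an expansion with $\sum|z|e^{10\ell(w)}\le Ce^{4\Xi_{x_a}}$.

Each of its words contains exactly one seam hop, which lowers $D$ by $L-1$. The other letters raise $D$ by one each, so $e^Dwe^{-D}=e^{\ell(w)-L}w$. Since $e^D$ commutes with $V$,
\[
\big\|e^DS^{-1}HSe^{-D}-V\big\|\le C|J|L^{d-1}e^{-L+4\max_x\Xi_x}.
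\]
By Eq.~\eqref{eq:tail}, $\max_x\Xi_x\le L/10$ with probability at least $1-Ce^{-cL^c}$. This event does not depend on the phase of $J$. On it, the right side is at most $|J|e^{-L/2}$ for large $L$, and small $L$ are absorbed in the constant $C$ of the theorem. A perturbation of the Hermitian matrix $V$ has all its eigenvalues within the norm of the perturbation from the spectrum of $V$~\cite{Bauer1960}. This proves Theorem~\ref{thm:torus}.

\subsection{The Current at Weak Disorder}

It remains to prove Theorem~\ref{thm:weak}. We work in the $N$-particle sector and set $|J|=1$. The row and column sums of $T$ are at most $dN$, and $\|V\|\le dN/10$. Every eigenvalue of $H_\varphi=V+e^{i\varphi}T$ thus obeys $|E|\le1.1\,dN$.

We first bound the spectral radius $\varrho$ of $T$ from below. Let $k(\sigma)$ be the number of hops out of $\sigma$. On the torus it equals the number of hops into $\sigma$. The random walk that picks an allowed hop uniformly therefore has a stationary law proportional to $k$. Its entropy per step is $\sum k\ln k/\sum k\ge\ln\bar k$, where $\bar k$ is the uniform average of $k$. This entropy cannot exceed the growth rate $\ln\varrho$ of the number of walks. Hence
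\[
\varrho\ge\bar k=dN\,\frac{L^d-N}{L^d-1}\ge\tfrac34\,dN .
\]

Now let $\alpha(\zeta)$ be the largest real part of an eigenvalue of $T+\zeta V$. It is the logarithm of the spectral radius of $e^{T+\zeta V}$. By Vesentini's theorem, the log spectral radius of a holomorphic matrix function is subharmonic~\cite{Vesentini1968}. In addition, $\alpha(\bar\zeta)=\alpha(\zeta)$, and $\alpha(0)=\varrho$ by the Perron-Frobenius theorem.

Let $\Gamma$ be the largest imaginary part of an eigenvalue of $H_\varphi$, maximized over $\varphi$. It is nonnegative, because ${\rm tr}\,H_\varphi$ is real. Since $T+e^{-i\varphi}V=e^{-i\varphi}H_\varphi$, for $0\le\varphi\le\pi$ we have
\[
\alpha(e^{-i\varphi})\le1.1\,dN|\cos\varphi|+\Gamma .
\]
The sub-mean-value inequality on the unit circle gives
\begin{equation}
\Gamma\ge\Big(\frac34-\frac{2.2}{\pi}\Big)dN>\frac{dN}{25},
\end{equation}
as claimed.

\section{Conclusion}

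We have shown that non-Hermitian MBL is a stable phase of the one-way Hatano-Nelson model in every dimension. It has quasi-local integrals of motion, permanent memory and area-law entanglement, and its current vanishes in both orders of limits. Rare regions are present, but they only enlarge the local prefactors $e^{4\Xi_x}$. They cannot start an avalanche, because no process acts back on the configuration that produced it.

Several questions remain. First, our proof requires the backward hopping to vanish exactly. It does not settle the partially non-reciprocal chain of Ref.~\cite{Brighi2025}, and it does not contradict the numerical results reported there. In $d\ge2$, we expect backward hopping to restore avalanches at sufficiently long times. Second, the threshold $W_*$ that the proof provides is very large, and we have not located the transition or shown that there is only one. Finally, the results concern no-click dynamics, so observing them still carries the cost of post-selection. Whether this phase leaves a signature in unconditioned dynamics is a natural next question.

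\end{document}
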